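\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\id}{\operatorname{id}}

\subjclass{55N10, 55N45, 55R20, 55S35}
\keywords{Cubical set, fibration, $K(\pi,n)$-space, obstruction cocycle,
twisted tensor product, cup product}

\begin{document}

\title[The model of a $K(\pi,n)$-fibration]
{A short proof of Berikashvili's theorem on fibrations with fiber $K(\pi,n)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Berikashvili's multiplicative model of a fibration with fiber $K(\pi,n)$
is derived from the standard contraction of the cube. The theorem that it
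computes the cohomology ring of the total space, compatibly with changes of
the obstruction cocycle, is proved without spectral sequences and without
the calculus of twisting elements. The action of $H^n(B,\pi)$ on the
homology of the model follows in a few lines.
\end{abstract}
\maketitle

\section{Introduction}

Brown's twisted tensor product [1] describes the homology of a fibration
additively. When the fiber is a $K(\pi,n)$-space, Berikashvili
[2, Theorems 5.1 and 6.1] built from an obstruction cocycle $z$ a twisted
tensor product $C_*(B)\otimes_z C_*^\Box(L(\pi,n))$ which also describes the
cup product. Kadeishvili and Saneblidze [3] later put cubical models of this
kind into a general framework, and Franz [4] obtained a multiplicative model
for every twisted Cartesian product by a combinatorial study of Szczarba's
operators. These more general theorems concern other twisting cochains.

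Our purpose is to give a short proof of Berikashvili's theorem (Theorems 5.1
and 6.1 below), for the same model and the same transition maps. The
simplifications are as follows.

In [2] the twisting function is defined by cases, and its cocycle property,
its face identities and the cubical identities of the model all require
verification. We observe that it comes from applying the contraction of the
cube to $z$. The model then lies inside a cubical set whose faces are
restrictions, and one short computation replaces these verifications
(Section 3).

Next, [2] treats a change of $z$ through the equivalence of twisting elements
in a filtered algebra, followed by a separate homotopy argument. Here a single
identity shows both that the transition map is a chain map and that the
required homotopy exists (Section 4). The comparison of spectral sequences is
replaced by the five lemma, and the homology of $L(\pi,n)$ is identified along
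the way (Section 5). The action of $H^n(B,\pi)$ needs no computation over
$B\times\Delta^2$ (Section 7).

The model, the transition maps, the use of obstruction theory and of the
cylinder $B\times I$ to compare them with the total space, and the argument
of Section 6 are due to Berikashvili. The map from the cube to the simplex
and the cubical cup product are Serre's [5]. The ambient cubical set of
Section 3 imitates the usual simplicial Postnikov stage [6], and Lemma 5.2 is
a cubical form of a theorem of Eilenberg and MacLane [7]; see also [8].
No result of [2] is used in the proofs.

\section{Preliminaries}

Throughout, $n\ge1$ and $\pi$ is an abelian group. The coboundary of a cochain
$c$ is $\delta c=c\partial$, and $\simeq$ denotes chain homotopy.

For a cubical set $K$, let $C_*^\Box(K)$ be the normalized chain complex, with
$\partial=\sum_i(-1)^i(d_i^0-d_i^1)$. It is the cellular chain complex of the
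realization $|K|$. Let $Q(E)$ be the singular cubical set of a space $E$, and
$C_*^\Box(E)=C_*^\Box(Q(E))$. A continuous map $|K|\to E$ is the same thing as
a cubical map $K\to Q(E)$. The two induce the same map on homology and on
cohomology, and homotopic maps give chain homotopic chain maps. We use one
letter for all of these maps.

A semisimplicial set $X$ has face operators $\partial_i$ but no degeneracies.
Its realization $\|X\|$ has one cell for each simplex, with cellular chain
complex $C_*(X)$. We identify a simplex $\sigma$ with its characteristic map,
and write $\sigma[i,j]$ for its face with vertices $i,\dots,j$. The main
example is the singular complex $S(B)$ of a space; the natural map
$\|S(B)\|\to B$ is a weak homotopy equivalence [9]. The symbol $\Delta^p$
stands both for the standard simplex and for the semisimplicial set of its
faces.

Serre's map $\psi:I^p\to\Delta^p$ is given in barycentric coordinates by
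$$
\psi(x)=\bigl(1-x_1,\ x_1(1-x_2),\ \dots,\ x_1\cdots x_{p-1}(1-x_p),\
x_1\cdots x_p\bigr).
$$
It is cellular, and is an orientation preserving homeomorphism of the
interiors. For $\sigma\in X_p$ put $\psi_\sigma=\sigma\psi:I^p\to\|X\|$.
Setting $x_i=1$ or $x_i=0$ gives
\begin{equation}\label{psi}
d_i^1\psi_\sigma=\psi_{\partial_{i-1}\sigma},\qquad
d_i^0\psi_\sigma=\psi_{\sigma[0,i-1]}\pr,\qquad 1\le i\le p,
\end{equation}
where $\pr$ is the projection to the first $i-1$ coordinates.

We write the cells of $I^m$ as words of length $m$ in the letters $0,1,*$,
where $*$ is the edge of $I$. Let $\varepsilon$ be $1$ on vertices and $0$ on
the other cells. The product of cellular cochains $\gamma\in C^n(I^p,\pi)$ and
$\gamma'\in C^n(I^q,\pi)$ is the cochain on $I^{p+q}$ given by
$$
\gamma\cdot\gamma'=\pr_1^*\gamma+\pr_2^*\gamma',\qquad\text{that is,}\qquad
(\gamma\cdot\gamma')(vw)=\gamma(v)\varepsilon(w)+\varepsilon(v)\gamma'(w).
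$$
This product is associative. The cubical set $L=L(\pi,n)$ has $m$-cubes
$Z^n(I^m,\pi)$, with faces and degeneracies given by pulling back. The product
makes $C_*^\Box(L)$ a differential graded ring, whose unit $1$ is the only
vertex of $L$.

By a \emph{$K(\pi,n)$-fibration} we mean a Serre fibration $E\to T$ whose
fibers are $K(\pi,n)$-spaces, with the local system formed by their groups
$\pi_n$ identified with the constant system $\pi$. This is the setting of [2],
where the obstruction class has constant coefficients.

Let $K$ be a CW-complex and $\beta:K\to T$ a map. A \emph{partial lift} of
$\beta$ is a lift to $E$ over the skeleton $K^n$. We use the following
classical facts of obstruction theory [10, Part III], [11, Chapters V, VI].

\smallskip
(O1) Partial lifts exist. A partial lift $\ell$ has an obstruction cocycle
$o(\ell)\in Z^{n+1}(K,\pi)$. Two partial lifts that agree on $K^{n-1}$ have a
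difference cochain $d(\ell,\ell')\in C^n(K,\pi)$. Both are natural for
cellular maps, and, with a suitable sign convention,
$$
\delta d(\ell,\ell')=o(\ell')-o(\ell),\qquad
d(\ell,\ell'')=d(\ell,\ell')+d(\ell',\ell'').
$$
For every $\ell$ and $c\in C^n(K,\pi)$ there is a partial lift, denoted
$\ell+c$, with $d(\ell,\ell+c)=c$.

(O2) A partial lift $\ell$ extends over $K$ if and only if $o(\ell)=0$. Two
lifts over $K$ are homotopic if they agree on $K^{n-1}$ and their difference
cochain is a coboundary.

(O3) Two maps from $K$ to a $K(\pi,n)$-space are homotopic if they pull the
fundamental class back to the same element of $H^n(K,\pi)$.

\smallskip
For a $K(\pi,n)$-fibration over $B$, a partial lift $s$ of $\|S(B)\|\to B$ will
be called a \emph{section}. The class of $o(s)$ in $H^{n+1}(B,\pi)$ is the
\emph{obstruction class}. By (O1), each cocycle in this class is $o(s)$ for
some section $s$.

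\section{Auxiliary Cubical Complexes}

Fix a semisimplicial set $X$ and $z\in Z^{n+1}(X,\pi)$. Let $P$ be the cubical
set whose $m$-cubes are the pairs $(g,\gamma)$ with
$$
g:I^m\to\|X\|\ \text{ cellular},\qquad \gamma\in C^n(I^m,\pi),\qquad
\delta\gamma=-g^*z.
$$
Faces and degeneracies are given by pulling back. The first components define
a cellular map $\alpha:|P|\to\|X\|$. The second components define a normalized
$n$-cochain $t$ on $P$, namely $t(g,\gamma)=\gamma(*\cdots*)$. By the definition
of $P$,
\begin{equation}\label{t}
\delta t=-\alpha^*z.
\end{equation}

Let $h$ be the standard contraction of $C_*(I^p)=C_*(I)^{\otimes p}$ to the
vertex $1^p=1\cdots1$. On single letters it is $h(0)=*$, $h(1)=h(*)=0$, and it
extends to words by the tensor product rule
\begin{equation}\label{h}
h(vw)=h(v)\,w+\varepsilon(v)\,1^k\,h(w),\qquad k=\text{the length of }v.
\end{equation}
It satisfies $(\partial h+h\partial)(w)=\varepsilon(w)1^p-w$. For
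$\sigma\in X_p$ put
$$
\gamma_\sigma=(\psi_\sigma^*z)\,h\in C^n(I^p,\pi),\qquad
\kappa(\sigma)=d_1^0\gamma_\sigma\quad(p\ge1).
$$
Since $\psi_\sigma^*z$ is a cocycle of positive degree,
$\delta\gamma_\sigma=-\psi_\sigma^*z$. The map $\psi_\sigma$ is constant on the
face $x_1=0$, so $\kappa(\sigma)$ is a cocycle, that is, a $(p-1)$-cube of $L$.

\begin{lemma}
For $\sigma\in X_p$ and $1\le i\le p$,
$$
d_i^1\gamma_\sigma=\gamma_{\partial_{i-1}\sigma},\qquad
d_i^0\gamma_\sigma=\gamma_{\sigma[0,i-1]}\cdot\kappa(\sigma[i-1,p]).
$$
\end{lemma}

\begin{proof}
Let $v$ and $w$ be words of lengths $i-1$ and $p-i$. By \eqref{h}, $h(v1w)$ is
obtained from $h(vw)$ by inserting $1$ in the $i$th place. With \eqref{psi}
this gives the first identity. For the second, apply $\psi_\sigma^*z$ to
$$
h(v0w)=h(v)\,0w+\varepsilon(v)\,1^{i-1}h(0w).
$$
By \eqref{psi}, the first term gives $\gamma_{\sigma[0,i-1]}(v)\varepsilon(w)$.
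On the face $x_1=\dots=x_{i-1}=1$ the map $\psi_\sigma$ is
$\psi_{\sigma[i-1,p]}$, so the second term gives
$\varepsilon(v)\kappa(\sigma[i-1,p])(w)$.
\end{proof}

For $\sigma\in X_p$ and $\tau\in L_q$ define a $(p+q)$-cube of $P$ by
$$
\sigma\times\tau=(\psi_\sigma\pr_1,\ \gamma_\sigma\cdot\tau).
$$
By \eqref{psi} and Lemma 3.1 its faces are
\begin{equation}\label{faces}
\begin{aligned}
d_i^1(\sigma\times\tau)&=\partial_{i-1}\sigma\times\tau, &&1\le i\le p,\\
d_i^0(\sigma\times\tau)&=\sigma[0,i-1]\times
   \bigl(\kappa(\sigma[i-1,p])\cdot\tau\bigr), &&1\le i\le p,\\
d_{p+i}^e(\sigma\times\tau)&=\sigma\times d_i^e\tau, &&1\le i\le q,\ e=0,1.
\end{aligned}
\end{equation}
Hence these cubes and their iterated degeneracies form a cubical subset
$X\times_zL$ of $P$. The construction, together with $\alpha$ and $t$, is
natural in $(X,z)$. When $X$ is a point, it gives $L$.

The map $\psi_\sigma$ sends the interior of $I^p$ homeomorphically onto the open
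cell $\sigma$. Therefore $\sigma\times\tau$ determines $\sigma$ and $\tau$, and
is degenerate exactly when $\tau$ is. So the complex
$$
Y_z=Y_z(X)=C_*^\Box(X\times_zL)
$$
is $C_*(X)\otimes C_*^\Box(L)$ as a graded group. To write its differential,
put $a(\sigma)=\kappa(\sigma)$ if $\dim\sigma\ge2$, and $a(\sigma)=0$
otherwise. For a map $x:C_*(X)\to C_*^\Box(L)$ of degree $|x|$, put
$$
x\frown(\sigma\otimes\tau)=\sum_{j=0}^p(-1)^{j|x|}\,
\sigma[0,j]\otimes x(\sigma[j,p])\cdot\tau.
$$
Since $\kappa$ sends each edge to $1$, we have
$d_p^0(\sigma\times\tau)=\partial_p\sigma\times\tau$, and \eqref{faces} gives
\begin{equation}\label{diff}
\partial y=\partial_\otimes y-a\frown y,
\end{equation}
where $\partial_\otimes$ is the usual differential of the tensor product.

\begin{remark}
This is exactly the model of [2]. Indeed, $h$ sends a word to a sum with one
term for each $0$ that precedes all the stars: that $0$ becomes $*$, and all
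earlier letters become $1$. The map $\psi$ collapses a cell exactly when a $0$
precedes a star. So $\kappa(\sigma)(w)=\gamma_\sigma(0w)$ vanishes if $w$ has a
$0$ between two stars. Otherwise it is the single term coming from the last $0$
of $0w$ before the first star. This is the definition of $\kappa$ in the proof
of [2, Lemma 4.1], and \eqref{faces} are the face operators of [2, \S5]. The
signs in \eqref{diff}, which [2] leaves implicit, are those of the cubical
boundary. The degeneracies we have added in the directions of $X$ do not affect
normalized chains or cochains.
\end{remark}

\section{Transformation of the Cocycle}

Let $X=S(B)$ and $\tilde X=S(B\times I)$, with the inclusions
$i_0,i_1:X\to\tilde X$ and the projection $\pr:\tilde X\to X$. Let
$z\in Z^{n+1}(X,\pi)$, $c\in C^n(X,\pi)$ and $\bar z=z+\delta c$. Take any
cochain $\tilde c$ on $\tilde X$ with $i_0^*\tilde c=0$ and
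$i_1^*\tilde c=c$, and put $\tilde z=\pr^*z+\delta\tilde c$. Then
$i_0^*\tilde z=z$ and $i_1^*\tilde z=\bar z$, so we have injective chain maps
$$
Y_z(X)\xrightarrow{\ i_0\ }Y_{\tilde z}(\tilde X)
\xleftarrow{\ i_1\ }Y_{\bar z}(X).
$$

Denote the vertices of $\Delta^p\times I$ by $0,\dots,p$ on the bottom and by
$0',\dots,p'$ on the top. For a given $\sigma\in X_p$, a list of such vertices
will stand for the corresponding simplex of $\tilde X$, obtained by composing
with $\sigma\times\id$. The prism operator
$$
W\sigma=\sum_{i=0}^p(-1)^i[0,\dots,i,i',\dots,p']
$$
satisfies $\partial W+W\partial=i_1-i_0$. Let $\bar a$ and $\tilde a$ be the
cochains $a$ belonging to $\bar z$ and $\tilde z$. The transition map of
[2, \S\S4, 5] is
$$
\varphi_c:Y_{\bar z}\to Y_z,\qquad \varphi_c(y)=y+u\frown y,\qquad
u=\tilde aW.
$$

\begin{lemma}
The map $\varphi_c$ is an isomorphism of chain complexes, and
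$i_0\varphi_c\simeq i_1$.
\end{lemma}

\begin{proof}
Put $D=W\otimes\id:Y_{\bar z}(X)\to Y_{\tilde z}(\tilde X)$ and
$y=\sigma\otimes\tau$. In $\tilde a\frown Dy$ each simplex of the prism is cut
either at a bottom vertex $j$ or at a top vertex $j'$. Thus
\begin{align*}
\tilde a\frown Dy
&=\sum_{j\le i}(-1)^{i+j}\,[0,\dots,j]\otimes
   \tilde a[j,\dots,i,i',\dots,p']\cdot\tau\\
&\quad+\sum_{i\le j}(-1)^{i+j+1}\,[0,\dots,i,i',\dots,j']\otimes
   \bar a(\sigma[j,p])\cdot\tau\\
&=i_0(u\frown y)-D(\bar a\frown y).
\end{align*}
Since $\partial_\otimes D+D\partial_\otimes=i_1-i_0$, formula \eqref{diff} gives
$$
\partial D+D\partial=i_1-i_0\varphi_c.
$$
So $i_0\varphi_c$ is a chain map homotopic to $i_1$. As $i_0$ is an injective
chain map, $\varphi_c$ is a chain map. Finally, $u$ vanishes on vertices, so
$\varphi_c-\id$ lowers the dimension of $\sigma$, and $\varphi_c$ is invertible.
\end{proof}

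\section{The Model and the Total Space}

\begin{definition}
Let $E\to B$ be a $K(\pi,n)$-fibration, $z$ a cocycle in its obstruction class,
and $G$ an abelian group. With $Y_z=Y_z(S(B))$, the \emph{homology model} is
$Y_z\otimes G$ and the \emph{cohomology model} is $\Hom(Y_z,G)$.
\end{definition}

\begin{theorem}
Let $E\to B$ be a $K(\pi,n)$-fibration and $z$ a cocycle in its obstruction
class. Choose a section $s$ with $o(s)=z$.

\textup{(i)} There is a cubical map $f_s:S(B)\times_zL\to Q(E)$, determined by
$s$ up to homotopy, such that for every abelian group $G$ the maps
$$
Y_z\otimes G\longrightarrow C_*^\Box(E,G),\qquad
C^*_\Box(E,G)\longrightarrow\Hom(Y_z,G)
$$
induce isomorphisms of homology. These maps are determined by $s$ up to chain
homotopy.

\textup{(ii)} Let $\bar z=z+\delta c$ be another cocycle in the obstruction
class, and let $\bar s=s+c$, so that $o(\bar s)=\bar z$. Then
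$\varphi_c:Y_{\bar z}\to Y_z$ is an isomorphism and
$$
f_s\,\varphi_c\simeq f_{\bar s}:Y_{\bar z}\longrightarrow C_*^\Box(E).
$$
The same holds for the homology and cohomology models with coefficients in $G$.
\end{theorem}

We first work over a realization. Let $X$ be a semisimplicial set,
$E\to\|X\|$ a $K(\pi,n)$-fibration, $s$ a partial lift of the identity, and
$z=o(s)$. By $f_s$ we mean any lift $|X\times_zL|\to E$ of $\alpha$ that agrees
with $s\alpha$ on the $(n-1)$-skeleton and satisfies
$$
d(s\alpha,f_s)=t.
$$

\begin{lemma}
The map $f_s$ exists and is unique up to homotopy.
\end{lemma}

\begin{proof}
By (O1) and \eqref{t}, $o(s\alpha+t)=\alpha^*z+\delta t=0$. Two choices of
$f_s$ have difference cochain zero. Both claims follow from (O2).
\end{proof}

\begin{lemma}
If $X$ is a point, then $f=f_s:|L|\to E$ induces an isomorphism of homology.
\end{lemma}

\begin{proof}
Here $E$ is a $K(\pi,n)$-space with base point $s$, and $f$ sends each $n$-cube
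$\tau$ of $L$ to a map $(I^n,\partial I^n)\to(E,s)$ whose difference with the
constant map is $t(\tau)$. So, up to a fixed sign, the fundamental class of $E$
is represented by a normalized cubical cocycle $\iota$ with $f^*\iota=t$.

Define a cubical map $r:Q(E)\to L$ by sending $g:I^m\to E$ to the cocycle whose
value on an $n$-face of $I^m$ is $\iota$ of the restriction of $g$ to that face.
Then $r^*t=\iota$, and $rf=\id_L$ because $f^*\iota=t$. Also
$(fr)^*\iota=\iota$. By (O3), the maps $|Q(E)|\to E$ corresponding to $fr$ and
to $\id_{Q(E)}$ are homotopic. Hence $f$ and $r$ are inverse on homology.
\end{proof}

\begin{proposition}
For every $X$, the map $f_s:Y_z(X)\to C_*^\Box(E)$ is a chain homotopy
equivalence.
\end{proposition}

\begin{proof}
Both complexes are free and nonnegatively graded, so it is enough to prove that
$f_s$ is an isomorphism on homology. For a semisimplicial map $A\to X$, pull
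back $E$, $s$, $z$ and $f_s$ to $A$. We obtain a map $Y(A)\to C_*^\Box(E_A)$ of
the same kind, natural in $A$. Call $A$ \emph{good} if this map is an
isomorphism on homology. A point is good by Lemma 5.2.

\emph{Every simplex $\Delta^p\to X$ is good.} The fiber over the vertex $0$ is
weakly equivalent to $E_{\Delta^p}$, so it suffices to show that
$Y(\Delta^p)/Y(\{0\})$ is acyclic. As a group this quotient is $M\oplus N$,
where $M$ is spanned by the $\sigma\otimes\tau$ with $0\in\sigma\ne\{0\}$, and
$N$ by those with $0\notin\sigma$. By \eqref{faces}, $d_1^1$ is the only face
operator that removes the first vertex of $\sigma$. So the component $M\to N$
of $\partial$ is the isomorphism
$\sigma\otimes\tau\mapsto\partial_0\sigma\otimes\tau$. It follows that every
cycle is homologous to one in $M$, and that the only cycle in $M$ is zero.

\emph{Every finite $A$ is good.} Use induction on the dimension $p$ and then on
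the number of $p$-simplices, starting from the empty set. Remove a $p$-simplex
from $A$ to get $A'$. The characteristic map
$(\Delta^p,\partial\Delta^p)\to(A,A')$ gives
$$
Y(\Delta^p)/Y(\partial\Delta^p)\cong Y(A)/Y(A'),\qquad
H_*(E_{\Delta^p},E_{\partial\Delta^p})\cong H_*(E_A,E_{A'}).
$$
The first is a bijection on bases. For the second, enlarge $\partial\Delta^p$
and $\|A'\|$ to the complements of the barycenter of the simplex. This does not
change the weak homotopy types of their preimages in a Serre fibration.
Excision then identifies both groups with the homology of the same pair over
the open simplex. Now $\Delta^p$, $\partial\Delta^p$ and $A'$ are good, so two
applications of the five lemma show that $A$ is good.

Every chain of $Y_z(X)$ or of $E$ lies over a finite subcomplex of $X$. Passing
to the direct limit, we conclude that $X$ is good.
\end{proof}

\begin{proposition}
If $X=S(B)$ and $c\in C^n(X,\pi)$, then $f_s\varphi_c\simeq f_{s+c}$.
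\end{proposition}

\begin{proof}
Use the notation of Section 4. Let $\tilde\alpha$ and $\tilde t$ be the map
$\alpha$ and the cochain $t$ of $\tilde X\times_{\tilde z}L$, and put
$\rho=\pr\tilde\alpha$. By (O1) and \eqref{t},
$$
o(s\rho+\tilde t+\tilde\alpha^*\tilde c)
=\tilde\alpha^*(\pr^*z-\tilde z+\delta\tilde c)=0.
$$
So $\rho$ has a lift $\tilde f$ with
$d(s\rho,\tilde f)=\tilde t+\tilde\alpha^*\tilde c$. Restricting to the two ends
gives $d(s\alpha,\tilde fi_0)=t$ and $d(s\alpha,\tilde fi_1)=t+\alpha^*c$. Thus
$\tilde fi_0$ is a choice of $f_s$, and $\tilde fi_1$ is a choice of $f_{s+c}$.
By Lemmas 5.1 and 4.1,
$$
f_s\varphi_c\simeq\tilde fi_0\varphi_c\simeq\tilde fi_1\simeq f_{s+c}.\qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem $5.1$]
Let $E'$ be the pullback of $E$ to $\|S(B)\|$. The map $E'\to E$ is a weak
homotopy equivalence, by the homotopy sequences of the two fibrations. Compose
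it with the map $f_s$ constructed for $E'$. With integer coefficients, (i) is
Lemma 5.1 and Proposition 5.1, and (ii) is Lemma 4.1 and Proposition 5.2. The
functors $-\otimes G$ and $\Hom(-,G)$ preserve chain homotopies and chain
homotopy equivalences, which gives the remaining assertions.
\end{proof}

\begin{remark}
In [2] the section is chosen in the course of the proof and is not mentioned in
the statement. Uniqueness in (i) and commutativity in (ii) must be understood
relative to it. For example, let $B=S^n$, $E=S^n\times K(\pi,n)$ and $z=0$. Let
$c$ be a cocycle that is nonzero on a fundamental cycle $x$ of $S^n$. Then $t$
is a cocycle on $Y_0$ and $x\otimes1$ is a cycle, with
$$
t(x\otimes1)=0,\qquad t(\varphi_c(x\otimes1))=\tilde z(Wx)=c(x)\ne0.
$$
So $\varphi_c\not\simeq\id$, and no equivalence $f$ satisfies
$f\varphi_c\simeq f$.

On the other hand, (ii) accounts for all choices of sections. Since the fibers
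are $(n-1)$-connected, any section $\bar s$ can be deformed through sections
until it agrees with $s$ on the $(n-1)$-skeleton. The map $f_{\bar s}$ deforms
along with it by homotopy lifting, and (ii) then applies with $c=d(s,\bar s)$.
\end{remark}

\section{Cup Products in the Model}

Let $\Lambda$ be a commutative ring. The normalized cochains of any cubical set
$K$ carry Serre's product
$$
(x\smile y)(k)=\sum_{(H,J)}\operatorname{sgn}(H,J)\,x(d_J^0k)\,y(d_H^1k),
\qquad k\in K_m.
$$
Here $(H,J)$ runs over the splittings of $\{1,\dots,m\}$ with $|H|=\deg x$ and
$|J|=\deg y$, the sign is that of the shuffle, and $d_J^e$ sets the coordinates
in $J$ equal to $e$. For $K=S(B)\times_zL$, with the faces \eqref{faces}, this is
the product on $\Hom(Y_z,\Lambda)$ defined in [2, \S6].

\begin{theorem}
The cochain map $C^*_\Box(E,\Lambda)\to\Hom(Y_z,\Lambda)$ of Theorem $5.1$ is a
homomorphism of differential graded rings.
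\end{theorem}

\begin{proof}
The product is expressed through face operators alone, and the cubical map
$f_s$ commutes with them.
\end{proof}

\section{The Action of $H^n(B,\pi)$}

The following is [2, Theorem 7.1].

\begin{theorem}
For every space $B$, cocycle $z\in Z^{n+1}(B,\pi)$ and abelian group $G$, the
maps $\varphi_c:Y_z\to Y_z$ with $c\in Z^n(B,\pi)$ define an action of
$H^n(B,\pi)$ on the homology of $Y_z\otimes G$ and of $\Hom(Y_z,G)$.
\end{theorem}

\begin{proof}
Pulling back the path fibration of $K(\pi,n+1)$, we obtain a
$K(\pi,n)$-fibration over $\|S(B)\|$ with obstruction class $[z]$. Choose $s$
with $o(s)=z$. For cocycles $c$ and $c'$, Proposition 5.2 gives
$$
f_s\varphi_c\varphi_{c'}\simeq f_{s+c}\varphi_{c'}\simeq f_{s+c+c'}
\simeq f_s\varphi_{c+c'}.
$$
If $c$ is a coboundary, so is $d(f_s,f_{s+c})=\alpha^*c$, and then
$f_s\varphi_c\simeq f_{s+c}\simeq f_s$ by (O2). By Proposition 5.1 we may cancel
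$f_s$. Thus $\varphi_c\varphi_{c'}\simeq\varphi_{c+c'}$, and
$\varphi_c\simeq\id$ when $c$ is a coboundary.
\end{proof}

\end{document}
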